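# A short proof of the Saturn ring theorem for a spherical colloid in a nematic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alama, Bronsard, Golovaty and Lamy proved that quadrupolar Landau–de Gennes minimizers outside a sphere develop an equatorial ring defect, and no other defect, as the correlation length tends to zero. They also found the energy up to a bounded error. We give a short proof of their full theorem. Before passing to the limit, we show that two components of every minimizer have a sign. This puts the limiting director in a hemisphere, which excludes point defects without any comparison of core energies. It also reduces the sharp lower bound to the rising sun lemma on a line.

## 1. Introduction

Let $\Omega=\{x\in\mathbb R^3:|x|>1\}$ and let $\mathcal S_0$ be the space of traceless symmetric $3\times3$ matrices. Set
$$E_\xi(Q;V)=\int_V|\nabla Q|^2+\frac{f(Q)}{\xi^2},\qquad f(Q)=-\tfrac12|Q|^2-\operatorname{tr}Q^3+\tfrac34|Q|^4+\tfrac29,$$
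and $E_\xi(Q)=E_\xi(Q;\Omega)$. The potential $f\ge0$ vanishes exactly on $\mathcal U=\{n\otimes n-\frac13\mathrm{Id}:n\in\mathbb S^2\}$. Put $e_r=x/|x|$, $Q_b=e_r\otimes e_r-\frac13\mathrm{Id}$ and $Q_\infty=e_3\otimes e_3-\frac13\mathrm{Id}$.

The class $\mathcal H_{sym}$ consists of the maps $Q\in H^1_{loc}(\Omega;\mathcal S_0)$ such that
$$\int_\Omega|\nabla Q|^2+\frac{|Q-Q_\infty|^2}{|x|^2}<\infty,\qquad Q=Q_b\ \text{on }\partial\Omega,\qquad Q(Rx)=RQ(x)R^t.\tag{1}$$
Here $R$ is any rotation about the $x_3$-axis or the reflection $x_3\mapsto-x_3$. Let $\mathcal C=\partial\Omega\cap\{x_3=0\}$ be the equator, and write
$$\Omega^{int}_\delta=\{x\in\Omega:\operatorname{dist}(x,\mathcal C)\le\delta\},\qquad\Omega^{ext}_\delta=\Omega\setminus\Omega^{int}_\delta,\qquad L=\ln\frac1\xi.$$

**Theorem** ([1, Theorem 1.1]). *Let $Q_\xi$ be any minimizer of $E_\xi$ in $\mathcal H_{sym}$. There is a universal constant $C$ such that the following hold.*

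*(i) For $0<\xi\le\frac12$,*
$$\tfrac1{2\pi}E_\xi(Q_\xi)\le\pi L+\pi\ln L+C.$$

*(ii) For each $\delta\in(0,1)$ and all sufficiently small $\xi$,*
$$\tfrac1{2\pi}E_\xi(Q_\xi;\Omega^{int}_\delta)\ge\pi L+\pi\ln L-2\pi\ln\tfrac1\delta-C.$$

*(iii) Every sequence $\xi\to0$ has a subsequence along which*
$$Q_\xi\to Q_\star=n\otimes n-\tfrac13\mathrm{Id}\quad\text{in }C^{1,\alpha}_{loc}(\overline\Omega\setminus\mathcal C)\text{ for all }\alpha\in(0,1).$$
*The limit satisfies (1) with the integral taken over any $\Omega^{ext}_\delta$. The director $n:\overline\Omega\setminus\mathcal C\to\mathbb S^2$ is smooth, is a locally minimizing harmonic map in $\Omega$, and satisfies $n(x_1,0,x_3)\perp e_2$.*

In (i), $\frac12$ can be replaced by any fixed number below $1$. Such a restriction is implicit in [1], since $\ln L\to-\infty$ as $\xi\to1$.

### Previous work

The only proof I know is the original one [1], which builds on [2].

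For (ii), it uses $\eta$-compactness, a bound on the number of bad discs, homotopy classes in $\mathbb{RP}^2$, the ball construction of Jerrard and Sandier [8, 13], and a decomposition into several scales.

For (iii), it symmetrizes the limit using transition layers near the ring and invokes the regularity theory of axially symmetric harmonic maps. It must then exclude a positively charged ring accompanied by two point defects. This step, described in [1] as the most delicate, requires showing that the core energies of the two possible charges agree up to $o(1)$.

Huang and Yu [6] have since constructed Saturn rings in a different model, with a norm constraint and weak anchoring.

### What is new

The contribution of this paper is the proof, which has two main ingredients.

1. **A sign condition at fixed $\xi$** (Lemma 1). The energy is then finite, so one can symmetrize globally, with no transition layer. The limit is automatically planar and has $n_3>0$ in $\Omega$. The positively charged ring never arises, and no core energy is estimated.
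2. **A one-dimensional lower bound** (Section 4). An induction on the zeros of a real function, together with the rising sun lemma, replaces all the tools listed above for (ii).

Taking absolute values of components is a known device. See Sandier and Shafrir [14] for harmonic maps, and Ignat, Nguyen, Slastikov and Zarnescu [7] for equivariant $Q$-tensors. Corresponding sign conditions are used in [6]. Other borrowed ideas are credited where they appear.

No lemma of [1] is used. We assume only Sobolev space theory, linear elliptic theory, and the fact that smooth solutions of $\Delta Q=p(Q)$, with $p$ polynomial, are real analytic [11]. The standard small-energy estimate that we need is proved in the appendix. The letters $c,C$ denote positive constants, which are universal in Sections 2–4.

## 2. Minimizers have a sign

### Basic facts

Minimizers exist by the direct method and Hardy's inequality. They satisfy $|Q|\le2$, because radial projection onto that ball does not increase $|\nabla Q|$ and strictly lowers $f$ wherever it acts. Averaging test maps over the symmetry group shows that they solve
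$$2\xi^2\Delta Q=f'(Q),\tag{2}$$
where $f'$ is the gradient in $\mathcal S_0$. Hence they are smooth on $\overline\Omega$ and analytic in $\Omega$, and rescaled elliptic estimates give $|\nabla Q|\le C/\xi$. Since $Q-Q_\infty$ is Lipschitz and belongs to $L^6$, it tends to $0$ at infinity.

Let $p_1\ge p_2\ge p_3$ be the eigenvalues of $P=Q+\frac13\mathrm{Id}$; their sum is $1$. The identity $\operatorname{tr}Q^4=\frac12|Q|^4$ gives
$$f(Q)=\tfrac32|P^2-P|^2=\tfrac32\sum_i p_i^2(1-p_i)^2.$$
As $p_3\le\frac13$, we have $|p_3|\le C\sqrt f$. The same holds for $p_2$ if $p_2\le\frac23$, and otherwise $p_3\le1-2p_2\le-p_2/2$. In all cases,
$$|p_2|+|p_3|\le C\sqrt{f(Q)},\qquad\text{so}\qquad\operatorname{dist}(Q,\mathcal U)\le C\sqrt{f(Q)}.\tag{3}$$

### The sign condition

A symmetric map is determined by its values $Q(\rho,0,z)$ on
$$D=\{w=\rho+iz:\ \rho>0,\ z>0,\ |w|>1\}.$$
We use the coordinates (compare [4])
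$$q_0=Q_{33},\qquad q_1=Q_{13}+iQ_{23},\qquad q_2=\tfrac12(Q_{11}-Q_{22})+iQ_{12}.$$
Rotation by $\varphi$ multiplies $q_j$ by $e^{ij\varphi}$, and the reflection changes only the sign of $q_1$. Direct computation gives
$$|Q|^2=\tfrac32q_0^2+2|q_1|^2+2|q_2|^2,$$
$$\tfrac13\operatorname{tr}Q^3=\det Q=q_0\big(\tfrac14q_0^2+\tfrac12|q_1|^2-|q_2|^2\big)+\operatorname{Re}(q_1^2\bar q_2),$$
$$\frac{E_\xi(Q)}{2\pi}=\int_D\Big(3|\nabla q_0|^2+4\sum_{j=1}^2\Big(|\nabla q_j|^2+\frac{j^2}{\rho^2}|q_j|^2\Big)+\frac{2f}{\xi^2}\Big)\rho\,d\rho\,dz.$$
Apart from integrability, the constraints on $D$ are $q_1=0$ on $\{z=0\}$ and $Q=Q_b$ on $\{|w|=1\}$. No condition is needed on the vertical axis, since a line is removable for $H^1$ in $\mathbb R^3$. On $\{|w|=1\}$ we have $q_1=\rho z\ge0$ and $q_2=\rho^2/2\ge0$.

**Lemma 1.** *For every minimizer, $q_1$ and $q_2$ are real and nonnegative in $D$.*

*Proof.* The map $Q^\sharp$ with coordinates $(q_0,|q_1|,|q_2|)$ on $D$ is admissible. We have $|\nabla|q_j||\le|\nabla q_j|$. We also have $f(Q^\sharp)\le f(Q)$, because $\operatorname{Re}(q_1^2\bar q_2)\le|q_1|^2|q_2|$. So $Q^\sharp$ is a minimizer too, and $|\nabla|q_j||=|\nabla q_j|$ almost everywhere.

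Near the boundary point $e^{i\pi/4}$, neither $q_1$ nor $q_2$ vanishes. Their arguments are therefore constant there, and equal to $0$ by the boundary condition. Thus $Q=Q^\sharp$ on an open set. Both maps are analytic, so they agree everywhere. ∎

In particular $Q_{12}=Q_{23}=0$ on $D$, so imposing symmetry across vertical planes as well would give the same minimizers.

Matrices with $Q_{12}=Q_{23}=0$ are parametrized by
$$u=Q_{33}-Q_{11}+2iQ_{13}\in\mathbb C,\qquad s=-3Q_{22}\in\mathbb R.$$
We write $m=|u|$. The director $(\sin\frac\phi2,0,\cos\frac\phi2)$ corresponds to $(u,s)=(e^{i\phi},1)$. In these variables $E_\xi/2\pi=J(D)$, where
$$J(V)=\int_V\Big(|\nabla u|^2+\frac13|\nabla s|^2+\frac{|u-s|^2}{\rho^2}+\frac{2f}{\xi^2}\Big)\rho\,d\rho\,dz.$$
The matrix $Q_\infty$ corresponds to $(1,1)$, and the constraints become
$$u\in\mathbb R\ \text{ on }\{z=0\},\qquad(u,s)=(-\bar w^2,1)\ \text{ on }\{|w|=1\}.\tag{4}$$

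The eigenvalues of $P$ are $P_{22}=\frac{1-s}3$ and $\frac{2+s}6\pm\frac m2$. For a minimizer, Lemma 1 gives $P_{22}\le P_{11}\le\frac{2+s}6+\frac m2$. Hence $\{p_2,p_3\}=\{\frac{1-s}3,\ \frac{1-m}2-\frac{1-s}6\}$. By Lemma 1 and (3), every minimizer therefore satisfies
$$\operatorname{Im}u\ge0,\qquad(1-m)^2+(1-s)^2\le Cf(Q)\qquad\text{in }\overline D.\tag{5}$$

## 3. The upper bound

We use an image-charge ansatz of the kind found in [9]. The minimal energy is nonincreasing in $\xi$, so we may assume $L\ge4$. Put $\sigma=1/L\in(\xi,\frac14]$, $a=1+\sigma$ and $r=|w-a|$. Define
$$F(w)=\Big(1-\frac{a^2}{w^2}\Big)\Big(1-\frac1{a^2w^2}\Big),\qquad u=\min\Big(1,\frac r\xi\Big)\frac F{|F|},\qquad s=1.$$
The function $F$ is real on the real axis. On $|w|=1$ it equals $-\bar w^2(a^2+a^{-2}-2\operatorname{Re}w^2)$. So (4) holds.

The core $\{r<\xi\}$ contributes at most $C$ to $J$. Outside the core, $f=0$ and
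$$|\nabla u|=\Big|\frac{F'}F\Big|=\Big|\frac1{w-a}+\frac1{w-1/a}+\frac1{w+a}+\frac1{w+1/a}-\frac4w\Big|.$$
For $|w|\ge1$ we have $|aw-1|\ge\max(r,\sigma)$. Therefore
$$|\nabla u|\le\frac1r+\frac1{\max(r,\sigma)}+C,\qquad\text{and}\qquad|\nabla u|\le\frac C{|w|^3}\ \text{ for }r\ge\tfrac12.$$
Since $u=1$ on the imaginary axis, we also get $|u-1|\le C\rho|w|^{-3}$ in $D$. Thus the map is admissible, and both the term $|u-s|^2/\rho^2$ and the region $\{r\ge\frac12\}$ contribute at most $C$.

On the arc $D\cap\{|w-a|=r\}$ we have $\rho\le1+\sigma+r$. Its opening angle is at most $\pi$. It is also at most $\frac\pi2(1+\frac\sigma r+r)$, because $|a+re^{i\theta}|>1$ forces $\cos\theta>-\frac\sigma r-r$. Hence
$$\begin{aligned}J(D)&\le C+\pi(1+2\sigma)\int_\xi^\sigma\Big(\frac1r+\frac C\sigma\Big)^2r\,dr+\frac\pi2\int_\sigma^{1/2}\Big(1+\frac\sigma r+r\Big)(1+2r)\Big(\frac2r+C\Big)^2r\,dr\\&\le\pi(1+2\sigma)\ln\frac\sigma\xi+2\pi\ln\frac1\sigma+C\\&\le\pi L+\pi\ln L+C.\end{aligned}$$
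This proves (i). ∎

## 4. The lower bound

Let $(u,s)$ describe a minimizer. On $[1,\infty)$ the function $u$ is real, with $u(1)=-1$ and $u(\infty)=1$. By analyticity it has finitely many zeros there. Put
$$A=\{\rho>1:u(\rho)<0\}.$$
We will join points of $A$ to points where $u>0$ by disjoint semicircles. The remaining points will be joined to the particle by arcs centred at $w=1$.

Write $D_r=\overline D\cap\{|w-1|\le r\}$ and $\Gamma_r=\overline D\cap\{|w-1|=r\}$. For $r\le1$, the arc $\Gamma_r$ has opening angle $\theta_0(r)=\frac\pi2+\arcsin\frac r2$.

### Step 1. The cost of an arc

This is a variant of Jerrard's estimate on circles [8]. By (5), there is a universal multiple $\varepsilon$ of $\xi$ such that $2f/\xi^2\ge(1-m)^2/\varepsilon^2$. Set
$$g=|\nabla m|^2+\frac{(1-m)^2}{\varepsilon^2},\qquad k=|\nabla u|^2-|\nabla m|^2+\frac g2,\qquad\beta(\rho)=\frac{(1-m(\rho))^2}{4\varepsilon}.$$
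Let $\mu$ be the sum of the measure $k\,d\rho\,dz$ on $D$ and the measure $\beta\,d\rho$ on $[1,\infty)$.

Since $(1-m)^2\le\varepsilon^2g$ and $|\nabla(1-m)^2|\le\varepsilon g$, we have $\beta(\rho)\le\frac12\int_0^\varepsilon g(\rho+iz)\,dz$. Therefore
$$\int_{D_b}\rho\,d\mu\le J(D_{b+\varepsilon})\qquad(0<b\le\infty).\tag{6}$$

Consider an arc $\gamma\subset\overline D$ of length $\ell$ that starts at a real point $\rho_0$. Suppose the values of $u$ at its two ends are nonzero and make an angle $\omega\in(0,\pi]$. Put $d=\max_\gamma|1-m|$. Then $d^2\le4\varepsilon\beta(\rho_0)+\varepsilon\int_\gamma g$. Moreover $|\nabla u|^2-|\nabla m|^2=m^2|\nabla\arg u|^2$ wherever $m>0$. Two applications of Cauchy–Schwarz give
$$\beta(\rho_0)+\int_\gamma k\ \ge\ \frac{(1-d)_+^2\,\omega^2}\ell+\frac{d^2}{4\varepsilon}\ \ge\ \frac1{\ell/\omega^2+4\varepsilon}.\tag{7}$$
We call the left side the *cost* of $\gamma$. The $\mu$-measure of a union of concentric arcs is at least the integral of their costs with respect to the radius.

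Put $\kappa=8\pi\varepsilon$. We need two cases of (7).

**(a)** A semicircle of radius $r$ joining two points of $[1,\infty)$ where $u$ has opposite signs costs at least $\pi/(r+\kappa)$.

**(b)** If $r\le1$ and $u(1+r)>0$, then the cost of $\Gamma_r$, multiplied by $\min_{\Gamma_r}\rho$, is at least $2\pi/(r+\kappa)-C$. Indeed, $\ell=r\theta_0(r)$, and (4) gives $\omega=\pi-4\arcsin\frac r2$. So $\ell/\omega^2\le(1+Cr)\,r/(2\pi)$, while $\rho\ge1-r^2/2$ on $\Gamma_r$.

### Step 2. Balanced intervals

Define
$$M(\rho)=\int_1^\rho\operatorname{sign}u(t)\,dt,\qquad\Lambda(r)=\pi\ln\Big(1+\frac r\kappa\Big).$$
The function $\Lambda$ is increasing and subadditive. Call a compact interval $I\subset[1,\infty)$ *balanced* if $M$ takes the same value at its two ends. Equivalently, $|A\cap I|=|I|/2$. Let $H(I)$ be the closed upper half-disc with diameter $I$.

**Lemma 2.** *If $I$ is balanced, then $\mu(H(I))\ge\Lambda(|I|/2)$.*

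*Proof.* We induct on the number of zeros of $u$ in the interior of $I$. If there are none, then $I$ is a point and the claim is trivial.

Suppose $M$ takes its endpoint value at an interior point. Then $I$ splits into two balanced intervals. Each contains an interior zero, so each has fewer interior zeros than $I$. Their half-discs lie in $H(I)$ and meet in a single point. The claim follows from subadditivity.

Otherwise, $u$ has opposite signs near the two ends of $I$. Shrink $I$ about its midpoint until an end first reaches an interior zero. The resulting interval $I'$ is balanced and has fewer interior zeros. By (a),
$$\mu(H(I))\ge\Lambda(|I'|/2)+\int_{|I'|/2}^{|I|/2}\frac{\pi\,dr}{r+\kappa}=\Lambda(|I|/2).\qquad∎$$

### Step 3. The rising sun

For $a\ge1$, consider F. Riesz's rising sun set
$$O_a=\Big\{\rho>a:\ M(\rho)<\max_{[a,\rho]}M\Big\}.$$
The function $M$ has finitely many linear pieces and tends to $+\infty$. So $O_a$ has finitely many components, and their closures are balanced. Also
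$$A\cap(a,\infty)\subset O_a\subset O_1.$$
In particular $|O_1|=2|A|$.

Take $b\in(0,\infty]$ with $1+b\notin O_1$, and put $\sigma=|A\cap(1,1+b)|$. Let $H_a$ be the union of the half-discs over those components of $O_a$ that lie in $(1,1+b)$. Their radii add up to $|A\cap(a,1+b)|\ge\sigma-(a-1)$. Moreover $H_a\subset H_1\subset D_b$, and $\rho\ge a$ on $H_a$. Lemma 2 and subadditivity give
$$\int_{H_1}\rho\,d\mu\ \ge\ \mu(H_1)+\frac\sigma2\,\mu(H_{1+\sigma/2})\ \ge\ \Lambda(\sigma)+\frac\sigma2\Lambda\Big(\frac\sigma2\Big).\tag{8}$$

First take $b=\infty$. If $|A|\ge\sigma_0>0$, then (6) and (8) give $J(D)\ge(1+\sigma_0/2)\pi L-C(\sigma_0)$. This contradicts (i) for small $\xi$. Hence
$$|A|\to0\quad\text{as }\xi\to0.\tag{9}$$

Now fix $\delta\in(0,1)$ and take $\xi$ so small that $|O_1|<\delta/4$ and $\varepsilon<\delta/4$. Choose $b\in[\delta/2,3\delta/4]$ with $1+b\notin O_1$, and put $\tau=\sigma+\kappa$.

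For all $r\in(0,b)$ outside a set of measure $2\sigma$, we have $1+r\notin\overline{O_1}$ and $u(1+r)>0$. The corresponding arcs $\Gamma_r$ miss $H_1$. Since $1/(r+\kappa)$ is decreasing, (b) gives
$$\int_{D_b\setminus H_1}\rho\,d\mu\ge\int_{2\sigma}^b\frac{2\pi\,dr}{r+\kappa}-C\ge2\pi\ln\frac\delta\tau-C.\tag{10}$$
Since $\sigma\le1$ and $\kappa L\le C$, the two terms in (8) satisfy
$$\Lambda(\sigma)\ge\pi L+\pi\ln\tau-C,\qquad\frac\sigma2\Lambda\Big(\frac\sigma2\Big)\ge\frac{\pi\sigma}2\ln\frac\sigma{2\kappa}\ge\frac\pi2\tau L-C.$$
Adding (8) and (10) and using (6), we obtain
$$J(D_\delta)\ge\pi L+\pi\ln L-2\pi\ln\frac1\delta+\pi\Big(\frac{\tau L}2-\ln(\tau L)\Big)-C.$$
We have $t/2>\ln t$ for all $t>0$, and $J(D_\delta)=\frac1{2\pi}E_\xi(Q_\xi;\Omega^{int}_\delta)$. This proves (ii). ∎

## 5. The limit

Write $\Omega_r(y)=\Omega\cap B_r(y)$. We use the following standard estimate, proved in the appendix.

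**Lemma 3.** *Let $x_0\in\overline\Omega$. Suppose that, along a sequence $\xi\to0$,*
$$\lim_{R\to0}\ \limsup_{\xi\to0}\ R^{-1}E_\xi(Q_\xi;\Omega_R(x_0))=0.$$
*Then, for some $R>0$, the sequence $\Delta Q_\xi$ is uniformly bounded in $\Omega_R(x_0)$.*

We will verify its hypothesis at every point of $\overline\Omega\setminus\mathcal C$.

### Step 1. The weak limit is a harmonic map into a hemisphere

By (i) and (ii), the energy in each $\Omega^{ext}_\delta$ stays bounded. Along a subsequence, $Q_\xi\to Q_\star$ weakly in $H^1_{loc}(\overline\Omega\setminus\mathcal C)$ and almost everywhere. The limit satisfies $f(Q_\star)=0$ and inherits the symmetries and the boundary values. The integrability stated in (iii) follows from lower semicontinuity and Hardy's inequality on $\{|x|>2\}$.

By (5), the limit has $(u,s)=(e^{i\phi},1)$ in $D$, with $0\le\phi\le\pi$. The function $\phi$ is a Lipschitz function of $Q_\star$, so it has the same local $H^1$ regularity. By (9) and convergence of traces, $\phi=0$ on $\{z=0\}$.

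Extend $\phi$ evenly in $z$. With $e_\rho$ the horizontal radial unit vector, put
$$n=\operatorname{sign}(z)\sin\tfrac\phi2\;e_\rho+\cos\tfrac\phi2\;e_3.$$
This field has no jump across $\{z=0\}$. It satisfies $Q_\star=n\otimes n-\frac13\mathrm{Id}$ and $|\nabla Q_\star|^2=2|\nabla n|^2$, so $n\in H^1_{loc}(\overline\Omega\setminus\mathcal C)$. By construction,
$$n(x_1,0,x_3)\perp e_2,\qquad n_3\ge0,\qquad n=\operatorname{sign}(z)\,e_r\ \text{ on }\partial\Omega.$$

Since $f'(Q)$ commutes with $Q$, equation (2) gives $\sum_j\partial_j[\partial_jQ_\xi,Q_\xi]=0$. This passes to the weak limit, where it reads
$$\sum_j\partial_j(\partial_jn\otimes n-n\otimes\partial_jn)=0.$$
Testing with $v\otimes n$ for $v\in C_c^\infty(\Omega;\mathbb R^3)$ gives the weak form of
$$-\Delta n=|\nabla n|^2n.\tag{11}$$

In particular $n_3$ is superharmonic. The function $(\frac12-n_3)_+$ is nonnegative and subharmonic, and has zero trace on $\partial\Omega\cap\{|x_3|>\frac12\}$. Its extension by zero is therefore subharmonic in the connected open set $\Omega'=\Omega\cup\{|x_3|>\frac12\}$. This extension is at most $\frac12$ and is not identically $\frac12$. The strong maximum principle gives
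$$n_3\ge c_K>0\quad\text{a.e. on }K\cap\Omega,\text{ for every compact }K\subset\Omega'.\tag{12}$$

### Step 2. There are no point defects

We claim that
$$\lim_{R\to0}\frac1R\int_{\Omega_R(x_0)}|\nabla n|^2=0\qquad\text{for every }x_0\in\overline\Omega\setminus\mathcal C.\tag{13}$$
In this step, constants may depend on $x_0$ and $n$.

Suppose $x_0$ is off the axis. Then $\Omega_R(x_0)$ has at least $c/R$ disjoint rotated copies, all with the same energy. Their union has volume tending to $0$, so its energy tends to $0$. This gives (13).

On the axis we use the convexity argument for maps into a hemisphere, as in Hildebrandt, Kaul and Widman [5]. By symmetry, assume $x_0$ lies above the particle, possibly at its north pole. Put $B=B_{1/4}(x_0)$ and $v=n-e_r$. On $\Omega\cap B$, (12) gives
$$n\cdot e_r\ge n_3x_3/|x|\ge c.$$
The function $v$ has zero trace on $\partial\Omega\cap B$. So for $0\le\zeta\in C_c^\infty(B)$ we may test (11) with $\zeta v$, obtaining
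$$\frac12\int_\Omega|v|^2\Delta\zeta=\int_\Omega\zeta\Big(|\nabla v|^2-(1-n\cdot e_r)|\nabla n|^2-v\cdot\Delta e_r\Big)\ge\int_\Omega\zeta\Big(\frac c2|\nabla n|^2-C\Big).$$
Take $\zeta=\chi\cdot(|x-x_0|^2+t^2)^{-1/2}$, where $\chi$ is a cutoff equal to $1$ near $x_0$. The second factor is superharmonic, so $\Delta\zeta\le C$ uniformly in $t$. Letting $t\to0$ shows that $|\nabla n|^2/|x-x_0|$ is integrable near $x_0$. This implies (13).

### Step 3. No energy is lost in the limit

By Fatou's lemma and a diagonal argument, we may pass to a subsequence with the following property: for each $\delta$ in some subset of $(0,\frac12)$ accumulating at $0$, the integral of the energy density over $\Gamma_\delta$ stays bounded. Fix such a $\delta$. Then $Q_\xi$ is bounded in $H^1(\Gamma_\delta)$ and converges uniformly there to the trace of $Q_\star$.

Use polar coordinates $w=1+re^{i\theta}$. For small $\xi$, define on $\Gamma_\delta$
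$$G_\xi(\theta)=(s_\xi-1,\ m_\xi-1,\ \arg u_\xi-\phi),\qquad\arg u_\xi\in[0,\pi].$$
This function is bounded in $H^1$ and tends to $0$ uniformly. It vanishes at $\theta_0(\delta)$, and we extend it by zero to larger $\theta$. Its last component eventually vanishes at $\theta=0$, because there $\arg u_\xi\in\{0,\pi\}$ converges.

Fix $t\in(0,\delta)$. Define a competitor equal to $Q_\xi$ for $r\le\delta$, and given for $r>\delta$ by
$$(s,m,\arg u)=(1,1,\phi)+\Big(1-\frac{r-\delta}t\Big)_+G_\xi(\theta).$$
It satisfies (4), since $\theta_0$ is increasing, and it equals $Q_\star$ for $r\ge\delta+t$. In the layer $\delta<r<\delta+t$, its potential is at most $Cf(Q_\xi(1+\delta e^{i\theta}))$, by (5). Its energy in the layer is therefore at most
$$C\int_{D_{\delta+t}\setminus D_\delta}|\nabla\phi|^2+C_\delta\,t+\frac Ct\|G_\xi\|_\infty^2.$$
Use minimality, and let $\xi\to0$ and then $t\to0$. This gives
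$$\limsup_{\xi\to0}E_\xi(Q_\xi;\Omega^{ext}_\delta)\le\int_{\Omega^{ext}_\delta}|\nabla Q_\star|^2.$$
If $\Omega_R(x_0)\subset\Omega^{ext}_\delta$, lower semicontinuity on $\Omega^{ext}_\delta\setminus\Omega_R(x_0)$ now yields
$$\limsup_{\xi\to0}E_\xi(Q_\xi;\Omega_R(x_0))\le2\int_{\Omega_R(x_0)}|\nabla n|^2.\tag{14}$$

### Step 4. Conclusion

By (13), (14) and Lemma 3, $\Delta Q_\xi$ is locally uniformly bounded on $\overline\Omega\setminus\mathcal C$. Linear $W^{2,p}$ estimates give convergence in $C^{1,\alpha}_{loc}(\overline\Omega\setminus\mathcal C)$ for all $\alpha<1$. Thus $n$ is locally Lipschitz there. Bootstrapping in (11) shows that it is smooth on $\overline\Omega\setminus\mathcal C$.

Finally, let $n+v$ be any $\mathbb S^2$-valued map with $v\in H^1$ compactly supported in $\Omega$. No symmetry is assumed. Then $2n\cdot v=-|v|^2$. Test (11) with $v$, and test its third component with $|v|^2/n_3$, which is allowed by (12). We obtain Jacobi's identity
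$$\int_\Omega\big(|\nabla(n+v)|^2-|\nabla n|^2\big)=\int_\Omega\big(|\nabla v|^2-|\nabla n|^2|v|^2\big)=\int_\Omega n_3^2\,\Big|\nabla\frac v{n_3}\Big|^2\ge0.$$
So $n$ is locally minimizing. This proves (iii) and completes the proof of the theorem. ∎

## Appendix. Proof of Lemma 3

The argument follows the usual scheme of [3, 10, 12]. We include it because we need a local statement, up to the boundary, for solutions that minimize only within a symmetry class. Write $Q=Q_\xi$.

**Monotonicity.** Fix $R_0\le1$ such that the energy in $\Omega_{2R_0}(x_0)$ is bounded. In this step only, constants may depend on $R_0$ and on that bound. By (2), the tensor
$$T_{ij}=\big(|\nabla Q|^2+\xi^{-2}f\big)\delta_{ij}-2\,\partial_iQ:\partial_jQ$$
is divergence free. Its trace is at least the energy density. On $\partial\Omega$, let $\nu=-x$ and let $\top$ denote tangential parts. For any vector $X$,
$$TX\cdot\nu=(X\cdot\nu)\big(|\nabla^\top Q_b|^2-|\partial_\nu Q|^2\big)-2\,\partial_{X^\top}Q_b:\partial_\nu Q.$$
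Apply the divergence theorem to $TX$, with $X$ equal to $e_r$ times a cutoff. This gives
$$\int_{\partial\Omega\cap B_{R_0}(x_0)}|\partial_\nu Q|^2\le C.$$

Next let $y\in\overline\Omega$ with $B_r(y)\subset B_{R_0}(x_0)$, and put $\mathcal E(r)=E_\xi(Q;\Omega_r(y))$. Take $X=x-y$ on $\Omega_r(y)$. On $\partial\Omega\cap B_r(y)$ we have $X\cdot\nu=\frac12(|y|^2-1-|x-y|^2)\ge-r^2/2$. Therefore
$$\mathcal E(r)\le r\mathcal E'(r)+C\int_{\partial\Omega\cap B_r(y)}\big(1+r^2|\partial_\nu Q|^2\big)\le r\mathcal E'(r)+Cr^2.$$
So $\mathcal E(r)/r+Cr$ is nondecreasing.

Let $\eta>0$ be a small universal constant, chosen below. By monotonicity and the hypothesis, there is $R\in(0,R_0/2)$ such that, for all small $\xi$,
$$E_\xi(Q;\Omega_r(y))\le\eta r\qquad\text{for all }y\in\overline{\Omega_R(x_0)},\ r\le R.\tag{15}$$

**The gradient controls the Laplacian.** Take $r=\xi$ in (15) and use $|\nabla Q|\le C/\xi$. This gives $f(Q)\le C\eta^{1/4}$ in $\Omega_R(x_0)$.

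Let $U\in\mathcal U$ be a nearest point to $Q$, so that $|Q-U|\le C\sqrt f$ by (3). Taylor expansion at the minimum point $U$ gives
$$|f'(Q)|\le C\sqrt f,\qquad f''(Q)\ge-C\sqrt f,\qquad f'(Q):(Q-U)=2f+O(f^{3/2}).$$
For small $\eta$, the last relation implies $|f'(Q)|\ge c\sqrt f$. By (2), the function $h=f(Q)/\xi^4$ therefore satisfies
$$|\Delta Q|\le C\sqrt h,\qquad\xi^2\Delta h\ge ch-C\sqrt h\,|\nabla Q|^2\qquad\text{in }\Omega_R(x_0).$$

Let $y\in\overline\Omega$ with $B_r(y)\subset B_R(x_0)$, and put $\chi=1-|x-y|^2/r^2$. The function $\chi^4h$ vanishes on the whole boundary of $\Omega_r(y)$. At a positive maximum of $\chi^4h$ we have $\Delta h\le Ch/(r\chi)^2$. Since $\xi^2\sqrt h\le C$, it follows that $\chi^2\sqrt h\le C(|\nabla Q|^2+r^{-2})$ at that point. Hence
$$|\Delta Q(y)|\le C\Big(\sup_{\Omega_r(y)}|\nabla Q|^2+r^{-2}\Big).\tag{16}$$

**The gradient is bounded.** Let $y$ maximize $(R-|x-x_0|)\,|\nabla Q(x)|$ over $\overline{\Omega_R(x_0)}$, and put $\lambda=|\nabla Q(y)|$. Suppose the maximum is at least $4$. Then $\lambda\ge4/R$, and $|\nabla Q|\le2\lambda$ on $\Omega_{2/\lambda}(y)$. By (16), $|\Delta Q|\le C\lambda^2$ on $\Omega_{1/\lambda}(y)$.

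After dilation by $\lambda$, the boundary and the boundary data are uniformly smooth. Linear $C^{1,1/2}$ estimates thus give $|\nabla Q|\ge\lambda/2$ on $\Omega_{c/\lambda}(y)$. So $E_\xi(Q;\Omega_{1/\lambda}(y))\ge c'/\lambda$ with $c'$ universal. This contradicts (15) once $\eta<c'$.

Hence $|\nabla Q|\le8/R$ on $\Omega_{R/2}(x_0)$, and (16) gives $|\Delta Q|\le C/R^2$ on $\Omega_{R/4}(x_0)$. ∎
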